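\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\labelenumi}{{\rm(\arabic{enumi})}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cE}{{\cal E}}
\newcommand{\proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{The entropy cone of free fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the von Neumann entropy of fermionic Gaussian states obeys linear inequalities that follow neither from strong subadditivity nor from the inequalities of classical Gaussian vectors. They appear already for three parties and do not depend on the number of modes. We bound the total correlation on both sides by the sum of the pairwise mutual informations. We also find the exact infimum of $I(A:C|B)$ in terms of $I(A:C)$ and $I(A:B)+I(B:C)$.

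As a consequence, the entropy cone of free fermions is not polyhedral, nor even semialgebraic, for three or more parties. Bell pairs are the only extreme rays of the strong subadditivity cone that it contains.
\end{abstract}

\section{Introduction}

{\em Fermionic Gaussian states}, also called {\em quasi-free} or {\em free fermion states}, are determined by a real antisymmetric covariance matrix $\Gamma$ with $\|\Gamma\|\leq1$. Suppose that the modes are distributed among $n$ parties. Then the entropy of a set of parties $A\subset[n]:=\{1,\dots,n\}$ is
\begin{equation}\label{ent}
S(A)=-\Tr M_A\ln M_A,\qquad M:=\tfrac12(\one+{\rm i}\Gamma),
\end{equation}
where $M_A$ is the principal submatrix belonging to $A$. These states include the Gibbs states of all fermionic quadratic Hamiltonians.

The closed convex cone generated by the functions (\ref{ent}), with any finite number of modes, will be called the {\em entropy cone of free fermions} and denoted $\cF_n$. Describing it amounts to finding the linear entropy inequalities valid for free fermions. To our knowledge, all the inequalities known so far are inequalities of classical Gaussian vectors, applied to the parties and a purifying system. This leaves two questions. Are there any others? Is a finite list enough for three parties, as it is for general quantum states?

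We prove that the answer is yes to the first question and no to the second. Let $I$ denote the mutual information. Our first result is
\begin{equation}\label{main1}
\frac{\log_2n}{n-1}\sum_{i<j}I(i:j)\ \leq\ \sum_{i}S(i)-S([n])\ \leq\ 2\sum_{i<j}I(i:j).
\end{equation}
The constant on the left is optimal for every $n$. The constant on the right is the best one independent of $n$.

The second result involves the increasing bijection of $[0,\infty)$ given by
\[g(t):=(1+t)\log_2(1+t)-t\log_2t.\]
It says that whenever $I(A:C)>0$,
\begin{equation}\label{main2}
g^{-1}\Big(\frac{I(A:BC)+I(C:AB)}{I(A:C)}\Big)\ \geq\ 1+g^{-1}\Big(\frac{I(A:B)+I(C:B)}{I(A:C)}\Big).
\end{equation}
This is the envelope of a one-parameter family of linear inequalities. It is optimal for every value of the fraction on the right.

The third result is a quadratic bound. With $y:=I(A:B)+I(C:B)$,
\begin{equation}\label{main3}
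I(B:AC)\leq 2y+4\sqrt{y\,I(A:C)}.
\end{equation}
These inequalities are proved in Thms \ref{thm-total}, \ref{thm-cmi} and \ref{thm-quad}. Their consequences for the shape of $\cF_n$ are Thms \ref{thm-semi} and \ref{thm-rays}.

\subsection{Comparison with literature}

The study of the quantum entropy cone goes back to Pippenger \cite{Pi}. He showed that for three parties it is cut out by strong subadditivity and weak monotonicity. The classical cone is also polyhedral for three variables, but not for four \cite{Ma}. Stabilizer states satisfy additional inequalities from four parties on \cite{GW,LMRW}. The holographic cone is polyhedral for every $n$ \cite{Bao}.

Bosonic Gaussian states have mostly been studied through their R\'enyi-2 entropy, which is a log-determinant. Gross and Walter \cite{GW} observed that it obeys the inequalities of classical Gaussian vectors. Sun \cite{Su} recently proved that these inequalities, together with the symmetry coming from purification, describe the R\'enyi-2 cone exactly.

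For fermions, strong subadditivity of (\ref{ent}) was studied as a matrix inequality in \cite{AHP,FG}. The result closest to ours is due to Fanizza \cite[App.~A]{Fa}. He writes (\ref{ent}) as an integral of log-determinants and concludes that free fermions satisfy every balanced classical entropy inequality. In view of \cite{Su}, one might expect the log-determinant inequalities to be the only constraints. Subsect.~\ref{other} shows that they are not. The tripartite information of particular free fermion models, which can have either sign, is computed e.g.\ in \cite{ABC,So}.

Two qualitative facts behind our inequalities are known. A Gaussian state without pairwise correlations is clearly a product state. Moreover, $I(A:C|B)=0$ forces the block of $M$ joining $A$ and $C$ to vanish \cite[Prop.~2.1]{AHP}. Such statements about individual states do not yield linear inequalities. For instance, the first one is also true for bosons, where the upper bound in (\ref{main1}) fails with any constant.

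We use two existing tools. The first is Frenkel's integral formula for the relative entropy \cite{Fr}. It lets one replace a {\em pair} of positive matrices by a pair of classical measures. This point of view was developed in \cite{HT}, and a related construction appears in \cite{He}. Our lower bounds come from splitting expressions in three or more matrices into pairs, in a way that loses nothing at the optimizer.

The second tool is Taylor's formula in a coupling constant, with the remainder written as a resolvent integral and estimated by a relative form bound. It is used in \cite{De} for the infimum of bosonic quadratic Hamiltonians, and in \cite{GR} for the relative entropy. Prop.~\ref{prop-second}~(1) is a special case of a bound in \cite{GR}.

We do not obtain a complete description of $\cF_n$, even for $n=3$. In particular, we do not know the best constant on the right of (\ref{main1}) for fixed $n\geq3$. Nor do we know the optimal version of (\ref{main2}) in which $I(A:B)$ and $I(C:B)$ are prescribed separately.

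\subsection{Applications to multipartite entanglement}

Consider a pure state of four parties, each with entropy $S>0$. Let $\sigma S$ be the mean entropy of a pair of parties. For general quantum states $1\leq\sigma\leq2$. The GHZ state has $\sigma=1$ and a perfect tensor has $\sigma=2$. For free fermions, (\ref{main1}) with $n=3$ gives
\[
1.158<2-\frac{4}{3\log_23}\leq\sigma\leq\frac53 .
\]
The perfect tensor spans an extreme ray of the holographic cone \cite{Bao}. Thus free fermions cannot reproduce all Ryu--Takayanagi entropies, even to leading order in the number of modes.

By (\ref{main2}), an approximate Markov chain $A-B-C$ of free fermions has weakly correlated ends. Roughly, the ratio $I(A:C|B)/I(A:C)$ can be as small as $2^{-t}$ only if $B$ is $t$ times more strongly correlated with the ends than they are with each other.

Throughout, a party is a set of fermionic modes. We make no claim about disconnected sets of spins obtained from them by a Jordan--Wigner transformation, whose entropies can be different.

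\section{Matrix formalism}

All matrices are finite. We write $\eta(t):=-t\ln t$, with $\eta(0):=0$. The positive and negative parts of a Hermitian matrix are denoted $X_\pm$, so that $X=X_+-X_-$. The properties of the relative entropy $D(\cdot\|\cdot)$ that we use are listed in Appendix \ref{app-rel}.

\subsection{Entropy vectors}

Let $s$ be a real function on the subsets of $[n]$ with $s(\emptyset)=0$. For disjoint $A,B,C\subset[n]$, with juxtaposition denoting the union, we set
\begin{gather*}
I(A:C|B):=s(AB)+s(BC)-s(B)-s(ABC),\qquad I(A:C):=I(A:C|\emptyset),\\
T:=\sum_is(i)-s([n]),\qquad W:=\sum_{i<j}I(i:j).
\end{gather*}
$T$ is called the {\em total correlation}. We say that $s$ is {\em modular} if $s(A)=\sum_{i\in A}s(i)$. A linear functional of $s$ is {\em balanced} if it vanishes on modular functions. All the above functionals are balanced.

\subsection{Gaussian states and positive matrices}

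Let $M=[M_{ij}]_{i,j\in[n]}\geq0$ be any complex block matrix. Define
\[s_M(A):=\Tr\eta(M_A),\qquad M_A:=[M_{ij}]_{i,j\in A}.\]

\begin{proposition}\label{prop-red}
\begin{enumerate}
\item A homogeneous linear inequality valid for all $s_M$ with $M>0$ is valid on $\cF_n$.
\item For every $M\geq0$ there are $s_\epsilon\in\cF_n$ such that $\lim_{\epsilon\searrow0}L(s_\epsilon)=L(s_M)$ for all balanced $L$.
\end{enumerate}
\end{proposition}

\proof (1) follows from (\ref{ent}) and the continuity of $M\mapsto s_M$.

(2): For small $\epsilon$ we have $0\leq\epsilon M\leq\one$. The gauge invariant Gaussian state with the one-body density matrix $\epsilon M$ has the entropies
\[
S_\epsilon(A)=\Tr\eta(\epsilon M_A)+\Tr\eta(\one-\epsilon M_A)
=\epsilon s_M(A)+\epsilon(1-\ln\epsilon)\Tr M_A+O(\epsilon^2).
\]
The function $A\mapsto\Tr M_A$ is modular, so we can take $s_\epsilon:=S_\epsilon/\epsilon$. \qed

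Thus a balanced inequality can be proved, and its optimality tested, on the functions $s_M$.

\subsection{Sums of positive matrices}

The functions $s_M$ are exactly the functions of the form
\begin{equation}\label{sums}
s(A)=\Tr\eta(P_A),\qquad P_A:=\sum_{i\in A}P_i,
\end{equation}
where $P_1,\dots,P_n\geq0$ act on a common space. Indeed, given $M$ we take $P_i:=M^{1/2}E_iM^{1/2}$, where $E_i$ projects onto the $i$th block. Given the $P_i$ we take $M_{ij}:=P_i^{1/2}P_j^{1/2}$. In both cases $M_A$ and $P_A$ have the same nonzero eigenvalues, with multiplicities.

For $P,Q\geq0$ we set
\begin{equation}\label{J}
\begin{split}
J(P,Q)&:=\Tr\eta(P)+\Tr\eta(Q)-\Tr\eta(P+Q)\\
&\phantom{:}=-D(P\|P+Q)-D(Q\|P+Q).
\end{split}
\end{equation}
In the representation (\ref{sums}) we have $I(A:B)=J(P_A,P_B)$. For numbers $p,q,t\geq0$,
\begin{equation}\label{Jscalar}
J(1,t)=g(t)\ln2,\qquad J(p,0)=0,\qquad J(p,q)\leq(p+q)\ln2.
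\end{equation}

The function $J$ is symmetric and homogeneous of degree one. It is nonnegative because the logarithm is operator monotone. By (\ref{J}) it is jointly concave, and hence superadditive. In particular, if $\theta_k\geq0$ and $\sum_k\theta_k=1$, then
\begin{equation}\label{split}
J\Big(P,\sum_kQ_k\Big)\geq\sum_kJ(\theta_kP,Q_k).
\end{equation}
If $P$ and the $Q_k$ are positive numbers and $\theta_k=Q_k/\sum_lQ_l$, then (\ref{split}) is an equality, by homogeneity.

\subsection{Pairs of matrices}

The terms on the right of (\ref{split}) contain only two matrices each. Such terms can be treated as if the matrices commuted.

\begin{proposition}\label{prop-transfer}
Let $P,Q\geq0$. There is a finite positive measure $\mu$ on $[0,1]$ such that
\[J(aP,bQ)=\int J\big(au,b(1-u)\big)\dd\mu(u)\qquad\text{for all }a,b>0.\]
\end{proposition}

\proof The function $\psi(t):=\Tr\big(P-t(P+Q)\big)_+$ is convex on $\mathbb R$. It vanishes for $t\geq1$ and equals $\Tr P-t\Tr(P+Q)$ for $t\leq0$. Hence $\mu:=\psi''$ is a finite positive measure on $[0,1]$, and $\psi(t)=\int(u-t)_+\dd\mu(u)$. Taking $t\leq0$ we find
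\begin{equation}\label{moments}
\int u\dd\mu(u)=\Tr P,\qquad\int(1-u)\dd\mu(u)=\Tr Q.
\end{equation}
We claim that for all real $a,b$,
\begin{equation}\label{hockey}
\Tr(aP+bQ)_\pm=\int\big(au+b(1-u)\big)_\pm\dd\mu(u).
\end{equation}
By (\ref{moments}), the two signs give equivalent statements. For $(a,b)=(1-t,-t)$ and the sign $+$, this is the formula for $\psi$. By homogeneity and continuity it extends to $a\geq b$. The identity $(-X)_+=X_-$ extends it to $a\leq b$.

Now let $X,Y$ be combinations of $P,Q$ with nonnegative coefficients. Let $X(u),Y(u)$ be the same combinations of $u,1-u$. We insert (\ref{moments}) and (\ref{hockey}) into Frenkel's formula (\ref{frenkel}), change the order of integration, and use (\ref{frenkel}) again for numbers. This gives
\[D(X\|Y)=\int D\big(X(u)\|Y(u)\big)\dd\mu(u).\]
It remains to apply (\ref{J}). \qed

\begin{proposition}\label{prop-pair}
Let $0<\theta,\theta'<1$.
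\begin{enumerate}
\item For all $P,Q\geq0$,
\[J(\theta P,Q)+J(P,\theta Q)\geq g(\theta)J(P,Q).\]
Equality holds for $P=Q=1$.
\item For every $r>0$ there are $\lambda,\alpha>0$ such that for all $P,Q\geq0$,
\[J(\theta P,Q)+\lambda J(P,\theta'Q)\geq\alpha J(P,Q),\]
with equality for $P=1$, $Q=r$.
\end{enumerate}
\end{proposition}

\proof By Prop.~\ref{prop-transfer} it is enough to consider $P=u$, $Q=1-u$. Then (2) is Lemma \ref{lem-scalar} with $u_0=1/(1+r)$. For (1) we use the same lemma with $\theta'=\theta$ and $u_0=\frac12$. In this case $\lambda=1$ and $\alpha=2J(\theta,1)/J(1,1)=g(\theta)$. \qed

\subsection{Second order estimates}

For $Z>0$ and Hermitian $X$ we set
\[\Phi_Z(X):=\int_0^\infty\Tr X\frac1{Z+\tau}X\frac1{Z+\tau}\dd\tau.\]
The expression $\Tr XRXR'$ is increasing in each of $R,R'\geq0$, and $\Phi_{cZ}=c^{-1}\Phi_Z$ for $c>0$. Therefore,
\begin{equation}\label{mono}
Z\geq cZ'>0\quad\Longrightarrow\quad\Phi_Z(X)\leq c^{-1}\Phi_{Z'}(X).
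\end{equation}

\begin{proposition}\label{prop-second}
Let $s=s_M$ with $M>0$. Let $M_0$ be the block diagonal part of $M$ and $X:=M-M_0$.
\begin{enumerate}
\item $T\leq\Phi_{M_0}(X)$.
\item Let $\cE$ be a set of pairs $\{i,j\}$, $i\neq j$. Let $X_\cE$ be obtained from $X$ by keeping only the blocks $M_{ij},M_{ji}$ with $\{i,j\}\in\cE$. Then
\[\Phi_{M_0}(X_\cE)\leq2\sum_{\{i,j\}\in\cE}I(i:j).\]
\end{enumerate}
\end{proposition}

\proof (1): Set $Z_\sigma:=M_0+\sigma X$ for $0\leq\sigma\leq1$. The derivative of $\Tr\eta(Z_\sigma)$ is $-\Tr X(\ln Z_\sigma+\one)$. It vanishes at $\sigma=0$, because $X$ has zero diagonal blocks. From $\ln Z=\int_0^\infty\big(\frac1{1+\tau}-\frac1{Z+\tau}\big)\dd\tau$ we see that the second derivative is $-\Phi_{Z_\sigma}(X)$. Hence
\begin{equation}\label{taylor}
T=\Tr\eta(Z_0)-\Tr\eta(Z_1)=\int_0^1(1-\sigma)\Phi_{Z_\sigma}(X)\dd\sigma.
\end{equation}
But $Z_\sigma=(1-\sigma)M_0+\sigma M\geq(1-\sigma)M_0$. By (\ref{mono}), the integrand is at most $\Phi_{M_0}(X)$.

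(2): $\Phi_{M_0}(X_\cE)$ is the integral of the squared Hilbert--Schmidt norm of
\[Y_\tau:=(M_0+\tau)^{-1/2}X_\cE(M_0+\tau)^{-1/2}.\]
Since $M_0$ is block diagonal, it is a sum over the pairs in $\cE$. Therefore we can assume that $n=2$ and $X_\cE=X$.

In this case $\one+Y_\tau>0$, and conjugation by $\one\oplus(-\one)$ changes the sign of $Y_\tau$. Thus the eigenvalues of $Y_\tau$ lie in $(-1,1)$ and are symmetric about $0$. Using $(1+t)^{-2}+(1-t)^{-2}\geq2$ for $|t|<1$, we obtain
\[
\Phi_{Z_\sigma}(X)=\int_0^\infty\Tr Y_\tau^2(\one+\sigma Y_\tau)^{-2}\dd\tau\geq\int_0^\infty\Tr Y_\tau^2\dd\tau=\Phi_{M_0}(X).
\]
Now (\ref{taylor}) gives $I(1:2)=T\geq\frac12\Phi_{M_0}(X)$. \qed

\section{Inequalities and the shape of the cone}

\subsection{Total correlation}

\begin{theorem}\label{thm-total}
Let $n\geq2$. The following inequalities hold on $\cF_n$.
\begin{enumerate}
\item $T\geq\frac{\log_2n}{n-1}W$. The constant is optimal for each $n$.
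\item $T\leq2W$. No smaller constant is valid for all $n$.
\end{enumerate}
\end{theorem}

\proof By Prop.~\ref{prop-red} we can work with $s=s_M$.

(1): We use the representation (\ref{sums}) and induction on $n$. For $n=2$ we have $T=W$. Let $n\geq3$, $\theta:=\frac1{n-1}$ and $\bar\imath:=[n]\setminus\{i\}$. By (\ref{split}) and Prop.~\ref{prop-pair}~(1),
\[
\sum_iI(i:\bar\imath)\geq\sum_{i\neq j}J(\theta P_i,P_j)\geq g(\theta)W.
\]
Let $T_i$ be the total correlation of the parties in $\bar\imath$, so that $T=T_i+I(i:\bar\imath)$. Each pair is contained in $n-2$ of the sets $\bar\imath$. Hence the induction hypothesis gives $\sum_iT_i\geq\log_2(n-1)\,W$. Therefore,
\[
nT\geq\big(\log_2(n-1)+g(\theta)\big)W=\frac{n\log_2n}{n-1}W.
\]
For $P_1=\dots=P_n=1$ we have $T=n\ln n$ and $W=n(n-1)\ln2$, which gives equality.

(2): Combine the two parts of Prop.~\ref{prop-second}, with $\cE$ the set of all pairs. For the optimality take scalar blocks $M_{ij}=\delta_{ij}-\frac1n$. Then $s_M(A)=\eta(1-|A|/n)$. Since $\eta(1-t)=t-\frac12t^2+O(t^3)$, we find $T\to1$ and $W\to\frac12$ as $n\to\infty$. \qed

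For comparison, $n$ copies of a classical random bit have $T=\frac2nW$, which violates (1) for all $n\geq3$. Two independent random bits and their sum modulo 2 have $W=0<T$.

\subsection{Conditional mutual information}

In this subsection and the next one we fix disjoint nonempty $A,B,C\subset[n]$ and write
\begin{equation}\label{xyz}
x:=I(A:C),\qquad y:=I(A:B)+I(C:B),\qquad z:=I(A:C|B).
\end{equation}
These quantities are nonnegative on $\cF_n$. Directly from the definitions,
\begin{equation}\label{chain}
I(A:BC)+I(C:AB)=y+2z,\qquad I(B:AC)=y+z-x.
\end{equation}
Introduce the function
\[\Psi(t):=\tfrac12\Big(g\big(1+g^{-1}(t)\big)-t\Big),\qquad t\geq0.\]
It is strictly positive and $\Psi(0)=1$. For large $r$ we have $g(r)=\log_2({\rm e}r)+O(r^{-1})$, and $g'(r)=\log_2(1+r^{-1})$. Hence
\begin{equation}\label{asym}
\Psi(t)\sim\frac{\rm e}{2\ln2}\,2^{-t},\qquad t\to\infty.
\end{equation}
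By (\ref{chain}), the inequality in the following theorem is the same as (\ref{main2}).

\begin{theorem}\label{thm-cmi}
Let ${\cal C}\subset\mathbb R^3$ be the closure of the image of $\cF_n$ under the map $s\mapsto(x,y,z)$.
\begin{enumerate}
\item If $(x,y,z)\in{\cal C}$ and $x>0$, then $z\geq x\Psi(y/x)$.
\item For all $x>0$ and $y\geq0$, the point $\big(x,y,x\Psi(y/x)\big)$ belongs to $\cal C$.
\end{enumerate}
\end{theorem}

\proof (2): For $r\geq0$ consider (\ref{sums}) with the numbers
\begin{equation}\label{ref}
P_A=P_C=1,\qquad P_B=r.
\end{equation}
By (\ref{Jscalar}) and $z=I(A:BC)-I(A:B)$, we get
\begin{equation}\label{refvalues}
x=2\ln2,\qquad\frac yx=g(r),\qquad\frac zx=\frac{g(1+r)-g(r)}2=\Psi\big(g(r)\big).
\end{equation}
This point belongs to $\cal C$ by Prop.~\ref{prop-red}~(2). Since $\cal C$ is a cone and $g$ is onto, (2) follows.

(1): Fix $r>0$. We will construct a linear inequality that becomes an equality for (\ref{ref}). Set $\theta:=\frac1{1+r}$. By (\ref{split}), for arbitrary $P_A,P_B,P_C\geq0$,
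\begin{align}
I(A:BC)&\geq J\big((1-\theta)P_A,P_B\big)+J(\theta P_A,P_C),\label{l1}\\
I(C:AB)&\geq J\big((1-\theta)P_C,P_B\big)+J(P_A,\theta P_C),\label{l2}\\
I(B:AC)&\geq J\big(P_A,\tfrac12P_B\big)+J\big(P_C,\tfrac12P_B\big).\label{l3}
\end{align}
All three are equalities for (\ref{ref}). Prop.~\ref{prop-pair}~(2) provides $\lambda,\alpha>0$, depending only on $r$, such that
\begin{equation}\label{l4}
J\big((1-\theta)P,Q\big)+\lambda J\big(P,\tfrac12Q\big)\geq\alpha J(P,Q),
\end{equation}
with equality for $P=1$, $Q=r$.

We add (\ref{l1}), (\ref{l2}) and $\lambda$ times (\ref{l3}). Then we apply (\ref{l4}) to the pairs $(P_A,P_B)$ and $(P_C,P_B)$, and Prop.~\ref{prop-pair}~(1) to the pair $(P_A,P_C)$. In view of (\ref{chain}), the result is
\[y+2z+\lambda(y+z-x)\geq\alpha y+g(\theta)x.\]
Equivalently,
\begin{equation}\label{linear}
z\geq a_rx+b_ry,\qquad a_r:=\frac{g(\theta)+\lambda}{2+\lambda},\quad b_r:=\frac{\alpha-1-\lambda}{2+\lambda}.
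\end{equation}
By Prop.~\ref{prop-red}~(1), this holds on $\cal C$. Every step was an equality for (\ref{ref}), so (\ref{refvalues}) yields
\[a_r+b_rg(r)=\Psi\big(g(r)\big).\]

Now let $(x,y,z)\in{\cal C}$ with $x>0$. If $y>0$, then (\ref{linear}) with $r=g^{-1}(y/x)$ is the claim. If $y=0$, the claim is $z\geq x$. This follows from (\ref{chain}) and $I(B:AC)\geq0$. \qed

\subsection{Mutual information with two parties}

Thm \ref{thm-total}~(2), applied to the three parties $A,B,C$, gives
\begin{equation}\label{crude}
I(B:AC)\leq x+2y.
\end{equation}
The coefficient of $x$ can be made arbitrarily small if we enlarge that of $y$.

\begin{theorem}\label{thm-quad}
\begin{enumerate}
\item For $0<\delta\leq\frac14$ we have $I(B:AC)\leq2\delta x+2\delta^{-1}y$ on $\cF_n$.
\item We have $I(B:AC)\leq2y+4\sqrt{xy}$ on $\cF_n$.
\item If $\frac12<\gamma\leq1$, there is no $c$ such that $I(B:AC)\leq c(y+x^{1-\gamma}y^\gamma)$ on $\cF_n$.
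\end{enumerate}
\end{theorem}

\proof (1): Let $M>0$ have the three blocks $A,C,B$. Set
\[K:=M_{AC},\qquad K_0:=M_A\oplus M_C,\qquad N:=(\delta K_0-K)_+.\]
(Recall that $M_{AC}$ is the principal submatrix belonging to $A\cup C$.) Let $M':=M+(N\oplus0)$, and let $I'$ be the value of $I(B:AC)$ for $s_{M'}$.

We first estimate $I'$. Regard $M'$ as a matrix with the two blocks $AC$ and $B$. Its off-diagonal part is $X_\cE$, where $\cE=\{\{A,B\},\{C,B\}\}$. Its diagonal part satisfies
\[(K+N)\oplus M_B\geq\delta K_0\oplus M_B\geq\delta M_0.\]
By Prop.~\ref{prop-second}~(1) for $M'$, then (\ref{mono}), and then Prop.~\ref{prop-second}~(2) for $M$,
\begin{equation}\label{q1}
I'\leq\delta^{-1}\Phi_{M_0}(X_\cE)\leq2\delta^{-1}y.
\end{equation}

Next we estimate the effect of adding $N$. By (\ref{J}),
\[I(B:AC)-I'=J(K,N)-J(M,N\oplus0)\leq J(K,N).\]
We can assume that $N\neq0$. Let $\Pi$ be the projection onto the range of $N$, and put $k:=\Tr\Pi K$, $k_0:=\Tr\Pi K_0$. Then $k+\Tr N=\delta k_0$. Applying (\ref{dpi}) to both relative entropies in (\ref{J}), and then using (\ref{Jscalar}), we obtain
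\begin{equation}\label{q2}
J(K,N)\leq J(k,\Tr N)+J(\Tr K-k,0)\leq\delta k_0\ln2.
\end{equation}

It remains to bound $k_0$. The function $\varphi(t):=t\ln t-t+1$ is nonnegative, and decreasing on $[0,1]$. We have $x=D(K\|K_0)$ and $\Tr K=\Tr K_0$. Hence the right hand side of (\ref{dpi}) for this pair is $k_0\varphi(k/k_0)$ plus a similar nonnegative term for $\one-\Pi$. Since $k/k_0\leq\delta\leq\frac14$,
\[
x\geq k_0\varphi(\tfrac14)=k_0\big(\tfrac34-\tfrac12\ln2\big)\geq\tfrac12k_0\ln2.
\]
Thus (\ref{q2}) is at most $2\delta x$. Together with (\ref{q1}), this proves (1).

(2): If $x\leq16y$, we use (\ref{crude}). If $x>16y>0$, we use (1) with $\delta=\sqrt{y/x}$. If $y=0$, we let $\delta\searrow0$.

(3): Let $M$ be the Gram matrix of the vectors
\[v_A=(1,\sqrt\epsilon),\qquad v_C=(1,-\sqrt\epsilon),\qquad v_B=(0,\sqrt{2\epsilon}).\]
Then (\ref{sums}) holds with $P_i=v_iv_i^*$. We have $P_A+P_C={\rm diag}(2,2\epsilon)$ and $P_B={\rm diag}(0,2\epsilon)$. Hence $I(B:AC)=4\epsilon\ln2$, while $x\to2\ln2$ as $\epsilon\searrow0$. By Prop.~\ref{prop-second}~(1),
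\[
I(A:B)=I(C:B)\leq\int_0^\infty\frac{4\epsilon^2\dd\tau}{(1+\epsilon+\tau)(2\epsilon+\tau)}=O\big(\epsilon^2\ln\epsilon^{-1}\big).
\]
Thus $y+x^{1-\gamma}y^\gamma=o(\epsilon)$, and we conclude by Prop.~\ref{prop-red}~(2). \qed

\subsection{Absence of a finite description}

A set is {\em semialgebraic} if it is a finite Boolean combination of sets defined by polynomial inequalities. Polyhedral cones are semialgebraic, and so are projections of feasible sets of semidefinite programs.

\begin{theorem}\label{thm-semi}
For $n\geq3$ the cone $\cF_n$ is not semialgebraic.
\end{theorem}

\proof Suppose that it is. By the Tarski--Seidenberg Theorem, so is the set $\cal C$ of Thm \ref{thm-cmi}, and so is the graph of
\[t\mapsto\min\{z:(1,t,z)\in{\cal C}\}=\Psi(t).\]
Hence $1/\Psi$ is a semialgebraic function on $[0,\infty)$. Such a function is bounded by a power of $t$ for large $t$ \cite[Prop.~2.6.1]{BCR}. This contradicts (\ref{asym}). \qed

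\subsection{Extreme rays}

Let us add a party $0$ and extend each $s$ to the subsets of $\{0,\dots,n\}$ by
\[s(A\cup\{0\}):=s([n]\setminus A),\qquad A\subset[n].\]
Every Gaussian state has a Gaussian purification, so this extension maps $\cF_n$ into $\cF_{n+1}$.

The {\em strong subadditivity cone} $\cQ_n$ consists of those $s$ whose extension satisfies
\begin{equation}\label{elem}
I(k:l|K)\geq0,\qquad k\neq l,\quad K\subset\{0,\dots,n\}\setminus\{k,l\}.
\end{equation}
These conditions are equivalent to strong subadditivity together with weak monotonicity. In particular, $\cF_n\subset\cQ_n$. For $0\leq i<j\leq n$, the {\em Bell pair} $\beta_{ij}$ is the function equal to $1$ on the sets containing exactly one of $i,j$, and to $0$ otherwise. It belongs to $\cF_n$, since one fermion shared equally by $i$ and $j$ has the entropies $\beta_{ij}\ln2$.

\begin{theorem}\label{thm-rays}
If $s\in\cF_n$ spans an extreme ray of $\cQ_n$, then $s$ is a multiple of a Bell pair.
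\end{theorem}

\proof We work with the extension of $s$. We have $0\leq s(A)\leq\sum_{i\in A}s(i)$ and $s\neq0$. Hence the total correlation of the $n+1$ parties, which equals $\sum_{i=0}^ns(i)$, is positive. By Thm \ref{thm-total}~(2), there is a pair with $I(i:j)>0$. By Thm \ref{thm-cmi}~(1), $I(i:j|K)>0$ for all $K$.

For $\beta_{ij}$, the left hand side of (\ref{elem}) equals $2$ if $\{k,l\}=\{i,j\}$, and $0$ otherwise. Therefore $s\pm\epsilon\beta_{ij}\in\cQ_n$ for small $\epsilon$. By extremality, $s$ is proportional to $\beta_{ij}$. \qed

\subsection{Other classes of states}\label{other}

Let $K>0$ be a real $3\times3$ matrix. Up to a factor and a modular function, $A\mapsto\ln\det K_A$ is the entropy of a classical Gaussian vector. These functions violate our inequalities:
\begin{enumerate}
\item For $K_{ij}=1+\epsilon\delta_{ij}$ we have $T/W\to\frac23<\frac12\log_23$ as $\epsilon\searrow0$.
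\item For $K_{ij}=(1+\epsilon)\delta_{ij}-\frac13$, both $T$ and $I(B:AC)$ tend to infinity, while $W$ stays bounded.
\item For $K_{ij}=2^{-|i-j|}$ we have $I(1:3|2)=0<I(1:3)$.
\end{enumerate}
Consider the gauge invariant bosonic Gaussian state with the one-body density matrix $tK$. As $t\to\infty$, both its von Neumann and its R\'enyi-2 entropies equal $\ln\det K_A+o(1)$, up to modular functions. Hence our inequalities fail for bosons. The R\'enyi-2 entropy of a Gaussian purification of this state is again a log-determinant. Therefore they cannot be derived from classical Gaussian inequalities, even with the help of a purifying party.

Stabilizer states include the GHZ state, so their cone is not contained in $\cF_n$ for $n\geq3$. The opposite inclusion fails for $n\geq4$, because stabilizer states satisfy the Ingleton inequality \cite{GW,LMRW}:

\begin{proposition}
The Ingleton inequality
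\[I(1:2)\leq I(1:2|3)+I(1:2|4)+I(3:4)\]
does not hold on $\cF_4$.
\end{proposition}

\proof Let $M=\one+X$, where $X$ is real symmetric with zero diagonal and
\[X_{13}=X_{14}=X_{23}=X_{24}=\epsilon,\qquad X_{12}=\epsilon^2,\qquad X_{34}=0.\]
Then $s_M(A)=-\frac12\Tr X_A^2+\frac16\Tr X_A^3-\frac1{12}\Tr X_A^4+O(\epsilon^5)$. We have $I(3:4)=0$ and, up to $O(\epsilon^5)$,
\[I(1:2)=\epsilon^4,\qquad I(1:2|3)=I(1:2|4)=\big(1-1+\tfrac13\big)\epsilon^4.\]
Thus $s_M$ violates the inequality for small $\epsilon$, and Prop.~\ref{prop-red}~(2) applies. \qed

\appendix
\section{Appendix}

\subsection{Relative entropy}\label{app-rel}

For $X,Y\geq0$, not necessarily of unit trace, we set $D(X\|Y):=\Tr X(\ln X-\ln Y)$. The value is $+\infty$ unless the range of $X$ is contained in that of $Y$.

The relative entropy is jointly convex and does not increase under measurements \cite{OP}. In particular, for an orthogonal projection $\Pi$,
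\begin{equation}\label{dpi}
D(X\|Y)\geq D\big(\Tr\Pi X\,\big\|\,\Tr\Pi Y\big)+D\big(\Tr(\one-\Pi)X\,\big\|\,\Tr(\one-\Pi)Y\big).
\end{equation}
Frenkel's formula \cite{Fr} states that for all $X,Y\geq0$,
\begin{equation}\label{frenkel}
D(X\|Y)=\Tr(X-Y)+\int_{-\infty}^\infty\frac{\Tr\big((1-t)X+tY\big)_-}{|t|(t-1)^2}\dd t.
\end{equation}

\subsection{A scalar inequality}

For $u\in[0,1]$ let $h_\theta(u):=J(\theta u,1-u)$. Then $h:=h_1$ is the binary entropy, and $h_{\theta'}(1-u)=J\big(u,\theta'(1-u)\big)$.

\begin{lemma}\label{lem-scalar}
Let $\theta,\theta',u_0\in(0,1)$. There are $\lambda,\alpha>0$ such that
\begin{equation}\label{f}
f(u):=h_\theta(u)+\lambda h_{\theta'}(1-u)-\alpha h(u)
\end{equation}
is nonnegative on $[0,1]$ and vanishes at $u_0$. If $\theta=\theta'$ and $u_0=\frac12$, we can take $\lambda=1$.
\end{lemma}

\proof A direct computation gives
\[
h_\theta''(u)=-\frac\theta u-\frac1{1-u}+\frac{(1-\theta)^2}{1-(1-\theta)u}=-\frac{\kappa_\theta(u)}{u(1-u)},\qquad
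\kappa_\theta(u):=\frac\theta{1-(1-\theta)u}.
\]
The function $\kappa_\theta$ is strictly increasing and strictly convex. For any $\lambda\geq0$ and $\alpha$, the function (\ref{f}) is continuous on $[0,1]$, vanishes at $0$ and $1$, and satisfies
\[
f''(u)=-\frac{\kappa(u)}{u(1-u)},\qquad\kappa(u):=\kappa_\theta(u)+\lambda\kappa_{\theta'}(1-u)-\alpha.
\]
Using Rolle's Theorem twice on each side of a point $v\in(0,1)$, we see that
\begin{equation}\label{rolle}
f(v)=f'(v)=0\quad\Longrightarrow\quad\kappa\text{ has zeros }u_1\in(0,v),\ u_2\in(v,1).
\end{equation}

We first show that $(h_\theta/h)'>0$ on $(0,1)$. Suppose that this derivative vanishes at $v$. Then (\ref{rolle}), with $\lambda=0$ and $\alpha=h_\theta(v)/h(v)$, gives two zeros of $\kappa_\theta-\alpha$, which is impossible. So the derivative has a constant sign. The sign is positive, because $h_\theta/h$ tends to $\theta$ at $0$ and to $1$ at $1$.

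Since $h(1-u)=h(u)$, it follows that $h_{\theta'}(1-u)/h(u)$ has a negative derivative. Hence there is a unique $\lambda>0$ for which
\[\frac{h_\theta(u)+\lambda h_{\theta'}(1-u)}{h(u)}\]
is stationary at $u_0$. If $\theta=\theta'$ and $u_0=\frac12$, then $\lambda=1$ by symmetry. Let $\alpha$ be the value of this quotient at $u_0$. Then $f(u_0)=f'(u_0)=0$.

By (\ref{rolle}), $\kappa$ has zeros $u_1<u_0<u_2$. Being strictly convex, it is negative between them and positive outside. Thus $f$ is convex on $[u_1,u_2]$, and $f(u_0)=f'(u_0)=0$ shows that it is nonnegative there. On $[0,u_1]$ and on $[u_2,1]$ it is concave with nonnegative values at the endpoints. Hence $f\geq0$ on $[0,1]$. \qed

\begin{thebibliography}{LMRW}

\bibitem[ABC]{ABC} C.~A. Ag\'on, P. Bueno, H. Casini, Tripartite information at long distances, SciPost Phys. 12 (2022) 153.

\bibitem[AHP]{AHP} K. Audenaert, F. Hiai, D. Petz, Strongly subadditive functions, Acta Math. Hungar. 128 (2010) 386--394.

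\bibitem[Bao]{Bao} N. Bao, S. Nezami, H. Ooguri, B. Stoica, J. Sully, M. Walter, The holographic entropy cone, JHEP 09 (2015) 130.

\bibitem[BCR]{BCR} J. Bochnak, M. Coste, M.-F. Roy, {\em Real Algebraic Geometry}, Springer, 1998.

\bibitem[De]{De} J. Derezi\'nski, Bosonic quadratic Hamiltonians, J. Math. Phys. 58 (2017) 121101.

\bibitem[Fa]{Fa} M. Fanizza, Quantum entropies violate classical entropy inequalities without entanglement, arXiv:2612.06097.

\bibitem[Fr]{Fr} P.~E. Frenkel, Integral formula for quantum relative entropy implies data processing inequality, Quantum 7 (2023) 1102.

\bibitem[FG]{FG} S. Friedland, S. Gaubert, Submodular spectral functions of principal submatrices of a hermitian matrix, extensions and applications, Linear Algebra Appl. 438 (2013) 3872--3884.

\bibitem[GR]{GR} L. Gao, C. Rouz\'e, Complete entropic inequalities for quantum Markov chains, Arch. Ration. Mech. Anal. 245 (2022) 183--238.

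\bibitem[GW]{GW} D. Gross, M. Walter, Stabilizer information inequalities from phase space distributions, J. Math. Phys. 54 (2013) 082201.

\bibitem[He]{He} O. Hein\"avaara, Tracial joint spectral measures, Invent. Math. 239 (2025).

\bibitem[HT]{HT} C. Hirche, M. Tomamichel, Quantum R\'enyi and $f$-divergences from integral representations, Commun. Math. Phys. 405 (2024) 208.

\bibitem[LMRW]{LMRW} N. Linden, F. Mat\'u\v s, M.~B. Ruskai, A. Winter, The quantum entropy cone of stabiliser states, Proc. TQC 2013, LIPIcs 22, 270--284.

\bibitem[Ma]{Ma} F. Mat\'u\v s, Infinitely many information inequalities, Proc. IEEE ISIT 2007, 41--44.

\bibitem[OP]{OP} M. Ohya, D. Petz, {\em Quantum Entropy and Its Use}, Springer, 1993.

\bibitem[Pi]{Pi} N. Pippenger, The inequalities of quantum information theory, IEEE Trans. Inform. Theory 49 (2003) 773--789.

\bibitem[So]{So} A. Sokolovs, Tripartite information of free fermions: a universal entanglement coefficient from the sine kernel, arXiv:2603.03103.

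\bibitem[Su]{Su} H. Sun, Which classical entropy inequalities hold for quantum states? A five-party counterexample and the pure Gaussian cone, arXiv:2612.03820.

\end{thebibliography}
\end{document}
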